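\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lhd$}}{\end{proof}}
\newcommand{\TGR}{\textsc{Simple TGR}}
\newcommand{\ZD}{\mathbb{Z}_\Delta}
\newcommand{\dist}{\operatorname{dist}}

\title{Temporal graph realization from fastest paths:\\ treewidth, period, and additive error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{periodic temporal graph realization} problem asks whether a given $n\times n$ matrix $D$ lists the durations of the fastest paths in some temporal graph of period $\Delta$. Klobas, Mertzios, Molter, and Spirakis introduced the problem and left open whether it is fixed-parameter tractable (FPT) with respect to the treewidth of the underlying graph plus~$\Delta$. We settle this question and locate the boundary of tractability.

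For every fixed $\Delta\ge30$ the problem is NP-hard even if deleting two vertices turns the underlying graph into a tree. In contrast, for every fixed $\Delta$ it is solvable in polynomial time on graphs of treewidth two. Hardness therefore begins exactly at \emph{treewidth three} and at \emph{feedback vertex number two}.

The answer changes once an error of a few periods is tolerated. On graphs of treewidth $k$, an algorithm running in $2^{O(k^4\Delta^2)}n^{O(1)}$ time either refutes $D$ or finds a temporal graph in which every duration, however long, is within $3(\Delta-1)$ of its target. This error is optimal up to a constant factor, since an error below $\lfloor\Delta/30\rfloor$ is NP-hard to achieve at treewidth three. Finally, the exact problem is in FPT with respect to \emph{treedepth} plus $\Delta$.
\end{abstract}

\noindent\textbf{Keywords:} Temporal graph, periodic labeling, fastest temporal path, graph realization, treewidth, additive approximation.

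\section{Introduction}

A \emph{graph realization} problem asks for a network that agrees with given data. When the data are the pairwise distances of an unweighted static graph, the problem is easy: the entries equal to one reveal the edges, and it only remains to check the other entries~\cite{HY}. In a \emph{temporal graph}~\cite{KKK}, edges can be used only at certain times. The travel times still reveal the edges, but the schedule has to be reconstructed. We study the case of periodic schedules, such as the timetable of a railway network.

\begin{definition}[periodic temporal graph]
Let $G=(V,E)$ be a graph and $\Delta\in\mathbb N$. A \emph{labeling} of $G$ is a map $\lambda\colon E\to\ZD$. In the \emph{$\Delta$-periodic temporal graph} $(G,\lambda)$, an edge $e$ is \emph{available} at all integer times $t\equiv\lambda(e)\pmod\Delta$.
\end{definition}

\begin{definition}[fastest temporal path]
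A \emph{temporal walk} traverses the edges of a walk of $G$ at times $t_1<\dots<t_r$ at which they are available. It is a \emph{temporal path} if no vertex is repeated. It \emph{departs} at $t_1$, \emph{arrives} at $t_r$, and has \emph{duration} $t_r-t_1+1$. A temporal path from $u$ to $w$ of minimum duration is \emph{fastest}. We write $d_\lambda(u,w)$ for its duration and set $d_\lambda(u,u)=0$.
\end{definition}

Klobas, Mertzios, Molter, and Spirakis~\cite{KMMS} introduced the following problem.

\begin{center}
\begin{tabular}{@{}lp{0.78\textwidth}@{}}
\multicolumn{2}{@{}l}{\textsc{Simple Periodic Temporal Graph Realization} (\TGR)}\\[3pt]
\textbf{Input:}& An integer matrix $D$ indexed by a set $V$ of $n$ vertices, and a period $\Delta$.\\
\textbf{Question:}& Is there a $\Delta$-periodic temporal graph $(G,\lambda)$ on $V$ with $d_\lambda(u,w)=D_{u,w}$ for all $u,w\in V$?
\end{tabular}
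\end{center}

If the answer is yes, then $D$ is \emph{realizable}. The edges of $G$ must be the pairs with $D_{u,w}=1$, and they form the \emph{underlying graph} of $D$. The \emph{error} of a labeling $\lambda$ of this graph is $\max_{u,w}|d_\lambda(u,w)-D_{u,w}|$.

Klobas et al.\ showed that \TGR\ is NP-hard for every $\Delta\ge3$ and polynomial-time solvable on trees. They also proved that it is in FPT for the feedback edge number and W[1]-hard for the feedback vertex number. The last reduction needs a huge period, whereas the period of a timetable does not grow with the network. They therefore asked what happens when a structural parameter is combined with $\Delta$, and singled out treewidth plus~$\Delta$. For constant $\Delta$, each edge has only constantly many possible labels, so one might expect a dynamic program to succeed. The difficulty is that $D$ imposes a constraint on every pair of vertices, including all pairs on opposite sides of a separator.

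\subparagraph{Our contribution.}
We show that the answer is negative for exact realization and positive for realization up to an additive error of $O(\Delta)$. Both statements come with matching bounds.
\begin{itemize}
\item For every fixed $\Delta\ge30$, \TGR\ is NP-hard on graphs that simultaneously have feedback vertex number at most $2$, treewidth at most $3$, and pathwidth at most $6$. It remains NP-hard to find a labeling of error less than $\lfloor\Delta/30\rfloor$ for a realizable matrix (Theorem~\ref{thm:hard}).
\item On graphs of treewidth at most $2$, and hence on graphs of feedback vertex number at most $1$, \TGR\ can be solved in $n^{2^{O(\Delta)}}$ time (Theorem~\ref{thm:tw2}). This covers all series-parallel and all outerplanar graphs.
\item On graphs of treewidth $k$, we can either refute $D$ or find a labeling of error at most $3(\Delta-1)$ in $2^{O(k^4\Delta^2)}n^{O(1)}$ time. For fixed $k$ and $\Delta$, error $\Delta-1$ is possible in polynomial time (Theorem~\ref{thm:apx}). The error does not depend on $k$, on $n$, or on the entries of $D$.
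\item \TGR\ is in FPT with respect to treewidth plus diameter plus $\Delta$, and hence with respect to treedepth plus $\Delta$ (Theorem~\ref{thm:td}).
\end{itemize}
The first three items give the main result of the paper.

\begin{corollary}\label{cor:main}
Fix $\Delta\ge30$ and $k\in\mathbb N$, and assume $\mathrm P\ne\mathrm{NP}$.
\begin{itemize}
\item On graphs of treewidth at most $k$, \TGR\ is polynomial-time solvable if and only if $k\le2$.
\item On graphs of feedback vertex number at most $k$, it is polynomial-time solvable if and only if $k\le1$.
\item On graphs of treewidth at most $k$, where $k\ge3$, the smallest error that can be guaranteed for realizable matrices in polynomial time lies between $\lfloor\Delta/30\rfloor$ and $\Delta-1$.
\end{itemize}
\end{corollary}

The threshold has a simple explanation. Each vertex on one side of a separator is seen from the other side through a vector of travel times. For a separator of size two, all these vectors are min-plus combinations of $2^{O(\Delta)}$ of them, and a dynamic program can guess those. For a separator of size three there is no such bound. Our reduction uses two separator vertices to hide all but a chosen set of pairs, and lets the chosen pairs communicate through the third one.

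\subparagraph{Related work.}
Erlebach, Morawietz, and Wolf~\cite{EMW} allowed several labels per edge. They obtained an FPT algorithm for the vertex cover number plus $\Delta$, and proved NP-hardness on trees with five labels per edge. Our algorithms also work with several labels, so Theorem~\ref{thm:td} extends their tractability result from vertex cover number to treedepth. Cauvi, Morawietz, and Viennot~\cite{CMV} proved that realizing fastest durations is W[1]-hard for the vertex cover number when the period is not a parameter. To our knowledge, no hardness result was known for constant treewidth and constant period, and no additive approximation was known.

The problem changes considerably if $D$ contains only upper bounds. It is then NP-hard on stars with constant period~\cite{TTR,MMR}. If the bounds are a fixed multiple of the static distances, Courcelle's theorem gives an FPT algorithm for treewidth plus diameter plus $\Delta$~\cite{Stretch}. That argument uses the fact that the bounds are determined by the graph, while our matrix is arbitrary.

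Several ingredients of our proofs have precedents. Long paths attached to a few vertices encode indices in the hardness proofs for \textsc{Metric Dimension}~\cite{LP} and \textsc{Geodetic Set}~\cite{Tale} on graphs of constant treewidth. Our algorithms keep representative families of partial solutions, an idea going back to Monien~\cite{Mon}. Lemma~\ref{lem:two} rests on the fact from tropical convexity~\cite{DS} that a finitely generated min-plus cone in dimension two needs only two generators. The vertex pairs checked in Theorem~\ref{thm:apx} follow the four-hop shortcuttings of trees with treewidth $O(\sqrt{\log n})$; see Le, Milenkovi\'c, Solomon, and Than~\cite{LMST}.

\subparagraph{Preliminaries and notation.}
The \emph{span} of a temporal walk is its duration minus one. The \emph{wait} at an inner vertex is the difference between the times of the two consecutive edges, so the span is the sum of the waits. A static path can always be traversed with all waits in $[1,\Delta]$. These waits are determined by the labels, and we call them and their sum the waits and the span of the static path. Shifting all times by a multiple of $\Delta$ preserves temporal walks. Removing closed subwalks does not increase the span, so $d_\lambda(u,w)$ is also the minimum duration of a temporal walk from $u$ to $w\neq u$.

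We assume that $D$ has a zero diagonal and positive entries elsewhere, that its entries equal to one are placed symmetrically, that the underlying graph $G$ is connected, and that no entry exceeds $\Delta$ times the diameter of $G$. Otherwise $D$ is not realizable. The number $d_\lambda(u,w)$ can be computed in polynomial time, so \TGR\ is in NP. For graph parameters and parameterized complexity we refer to~\cite{Cyg}.

\subparagraph{Organization of the paper.}
Section~\ref{sec:hard} contains the hardness result. Section~\ref{sec:frame} develops a dynamic program, which we apply to treewidth two in Section~\ref{sec:tw2}, to additive approximation in Section~\ref{sec:apx}, and to treedepth in Section~\ref{sec:td}. Section~\ref{sec:concl} lists open problems.

\section{Hardness results for \TGR}\label{sec:hard}

A single reduction gives both the exact and the approximate lower bound.

\begin{theorem}\label{thm:hard}
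Fix $\Delta\ge30$ and let $q=\lfloor\Delta/30\rfloor$. It is NP-hard to distinguish realizable matrices from matrices for which every labeling has error at least $q$. This holds even if the underlying graph has pathwidth at most $6$ and becomes a tree after the deletion of two vertices.
\end{theorem}

\begin{proof}
We reduce from \textsc{Monotone 3-SAT}, which is NP-hard~\cite{Gold}. The input is a CNF formula $\phi$ on variables numbered $1,\dots,N$. Each clause has at most three literals and is either \emph{positive} (no literal is negated) or \emph{negative} (all literals are negated).

We first describe the idea. There are three special vertices $x,y,z$. Every occurrence of a literal has a \emph{switch edge} at $z$, whose label may be early or late. Each positive clause forces one of its switches to be early, and each negative clause forces one of its switches to be late. An early switch followed by a late one gives a quick transfer at $z$. Every occurrence also has a distant vertex, its \emph{site}, that could profit from this transfer. Sites of different variables have an even faster connection through $x$ or $y$. For sites of the same variable, $D$ forbids the quick transfer. Finally, the matrix must not depend on the truth assignment. We ensure this by adding paths to $z$, called \emph{legs}, which hide the switches from all remaining pairs.

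\subparagraph{Parameters.}
Set
\[
m=4q,\qquad H=\lfloor(\Delta-1)/2\rfloor,\qquad \omega=\Delta-2H\in\{1,2\},\qquad R=20\Delta N .
\]
Thus $H\ge14q$, $-H\equiv H+\omega$, and $R\equiv0$ modulo $\Delta$. The two literals of variable $i$ have \emph{index} $i$ (positive) and $-i$ (negative). For an index $i\in[-N,N]$, let
\[
\ell_i=20N+3i+1,\qquad j_i=R-\ell_i,\qquad r_i=j_i+\Delta(1-3i).
\]
These numbers satisfy
\begin{equation}\label{eq:sizes}
\ell_i>17N,\qquad 19\Delta N\le j_i<R,\qquad 16\Delta N\le r_i\le24\Delta N .
\end{equation}
We construct a graph $G$ together with a labeling $\lambda_0$ of all edges except the switch edges; see Figure~\ref{fig:track}.

\subparagraph{Tracks.}
Each occurrence of a literal gets a path, called its \emph{track}. The track is $(a_R,\dots,a_1,a_0,b_1)$ in a positive clause and $(a_1,b_0,b_1,\dots,b_R)$ in a negative clause. In both cases $a_0$ and $b_0$ are two names for the same vertex. The vertices $a_j$ and $b_j$ have \emph{level} $j$. If the literal has index $i$, then the vertex of level $j_i$ is the \emph{site} of the track. The vertices of level $R$ on the tracks of one clause are identified into a single vertex, the \emph{root} of the clause.
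\begin{itemize}
\item The edge $a_ja_{j-1}$ has label $-m-j$, and the edge $b_{j-1}b_j$ has label $m+j$.
\item We add the edge $a_1z$ with label $-2m$ and the edge $b_1z$ with label $2m$.
\item We add the \emph{switch edge} $a_0z$.
\item We join each root to $y$ by an edge. Its label is $-m-R$ for a positive clause and $m+R$ for a negative clause.
\end{itemize}

\subparagraph{Rails.}
Consider a site of index $i$ and level $j=j_i$. We join it to $x$ by a new path with $r_i$ edges, its \emph{rail}. Read from the site towards $x$, the labels are $-m-j,-m-j+1,\dots$ for a positive site, and $m+j,m+j-1,\dots$ for a negative site.

\subparagraph{Legs.}
An \emph{out-leg} of type $(\sigma,\beta)$ at a vertex $u$ is a new path from $u$ to $z$ with labels $\beta-\sigma,\beta-\sigma+1,\dots,\beta$. An \emph{in-leg} of type $(\sigma,\beta)$ is a new path from $z$ to $u$ with labels $-\beta,-\beta+1,\dots,-\beta+\sigma$. Both have $\sigma+1$ edges and span $\sigma$. Every vertex $a_j$ gets one \emph{main} out-leg, and every vertex $b_j$ gets one \emph{main} in-leg. The type depends on the vertex as follows.
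\begin{center}
\begin{tabular}{c|cccc}
vertex & level $0$ & site of level $j$ & root & other vertex of level $j$\\\hline
type & $(1,H)$ & $(j,H-5q)$ & $(R+q,H)$ & $(j,H)$
\end{tabular}
\end{center}
Each vertex of level $0$ also gets an \emph{extra} out-leg and an \emph{extra} in-leg, both of type $(1,-H+3)$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[v/.style={circle,draw,inner sep=1.8pt,fill=white},lab/.style={font=\scriptsize,fill=white,inner sep=1pt}]
\node[v,label=above:$y$] (y) at (-0.4,0) {};
\node[v,label=above:root] (c) at (1.8,0) {};
\node[v,label=above left:site] (s) at (4.4,0) {};
\node[v,label=above:$a_1$] (a1) at (7,0) {};
\node[v,label=above:$a_0$] (a0) at (9.2,0) {};
\node[v,label=above:$b_1$] (b1) at (11.4,0) {};
\node[v,label=below:$z$] (z) at (9.2,-2.2) {};
\node[v,label=right:$x$] (x) at (6,1.2) {};
\draw (y)--node[lab]{$-m-R$}(c);
\draw[dotted,thick] (c)--(s)--(a1);
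\draw[dotted,thick] (s)--node[lab]{rail}(x);
\draw (a1)--node[lab]{$-m-1$}(a0)--node[lab]{$m+1$}(b1);
\draw (a1)--node[lab]{$-2m$}(z)--node[lab]{$2m$}(b1);
\draw[very thick] (a0)--node[lab]{$\pm m$}(z);
\draw[dashed] (c) to[bend right=14] node[lab]{leg} (z);
\draw[dashed] (s) to[bend right=10] node[lab]{leg} (z);
\end{tikzpicture}
\caption{A track of a positive clause. The switch edge is bold. Every track vertex has a leg, but only two legs are drawn.}\label{fig:track}
\end{figure}

\subparagraph{Structure of $G$.}
The graph $T=G-\{x,z\}$ is a tree, so $G$ has treewidth at most $3$. If we delete $y$ and the roots from $T$, then every component is a path with pendant paths, which has pathwidth at most $2$. Adding $x,y,z$ and one root at a time to the bags shows that $G$ has pathwidth at most $6$.

The construction is symmetric under reversing time. This operation negates all labels, and exchanges $a_j$ with $b_j$, out-legs with in-legs, and positive with negative clauses. Hence each statement below has a \emph{mirrored} version with the same proof.

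\subparagraph{Duration matrix $D$.}
Let $G_0$ be $G$ without the switch edges. We set $D_{u,w}$ to the duration of a fastest path from $u$ to $w$ in $(G_0,\lambda_0)$, except for the following \emph{special} pairs.
\begin{itemize}
\item For each switch edge $a_0z$, we set $D_{a_0,z}=D_{z,a_0}=1$.
\item For each positive root $c$, we set $D_{c,z}=R+1$. For each negative root $c'$, we set $D_{z,c'}=R+1$.
\end{itemize}
The underlying graph of $D$ is $G$, and $D$ can be computed in polynomial time.

\subparagraph{Correctness.}
We begin with two claims about the construction.

\begin{claim}\label{cl:dist}
\emph{(a)} A path in $G$ from a track vertex of level $j\ge1$ to $z$ has at least $j$ edges. If it has exactly $j$ edges, then it descends a track to level $1$ and continues directly to $z$.

\emph{(b)} Under $\lambda_0$, every path in $G-z$ from a positive site of index $i$ to $x$ has span at least $r_i-1$.
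\end{claim}
\begin{claimproof}
(a) A path through $x$ contains two rails, and so has more than $R$ edges by~\eqref{eq:sizes}. Any other path moves between track vertices and $y$, and then finishes with a leg or a single edge to $z$. If we give $y$ level $R+1$, then every edge in the first part changes the level by one. A leg at level $h$ has at least $h+1$ edges, and single edges to $z$ exist only at levels $0$ and $1$. The statement follows.

(b) The rail of the site has span $r_i-1$. Any other path first follows the track to the root, with $\ell_i-1$ waits of $\Delta-1$, and later traverses another rail. Its span is at least $17N(\Delta-1)+16\Delta N\ge r_i$.
\end{claimproof}

\begin{claim}\label{cl:sites}
Let $s$ be a positive site of index $i$ and level $j$, and let $v$ be a negative site of index $i'$ and level $j'$. The minimum span of a temporal path from $s$ to $v$ in $(G_0,\lambda_0)$ is at most $j+j'+2m$ if $i+i'\neq0$, and at least $j+j'+2m+2q$ if $i+i'=0$.
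\end{claim}
\begin{claimproof}
The path from $s$ to $v$ in $T$ waits $\Delta$ at both roots, $2m$ at $y$, and $\Delta-1$ at its other $\ell_i+\ell_{i'}-2$ inner vertices. Its span is therefore
\begin{equation}\label{eq:y}
j+j'+2m+2+\Delta\bigl(2+3(i+i')\bigr).
\end{equation}
The path formed by the two rails has span at most
\[
r_i+r_{i'}-2+\Delta=j+j'-2+\Delta\bigl(3-3(i+i')\bigr).
\]
The first path proves the upper bound if $i+i'<0$, and the second one if $i+i'>0$.

Now let $i+i'=0$. Since $2m+2q=10q$, we need the lower bound $j+j'+10q$. It holds for the path in $T$ by~\eqref{eq:y}. By Claim~\ref{cl:dist}(b) and its mirrored version, a path that visits $x$ but not $z$ has span at least $r_i+r_{i'}-1=j+j'+2\Delta-1$, which also suffices.

Consider a temporal path through $z$ that departs at time $\alpha$ and arrives at time $\beta$. Put $\alpha^*=\alpha+j-1$ and $\beta^*=\beta-j'+1$. By Claim~\ref{cl:dist}(a), the path enters and leaves $z$ within $[\alpha^*,\beta^*]$. The edges at $s$ have labels $-m-j-1$, $-m-j$, and $H-5q-j$. After a shift by a multiple of $\Delta$, we may therefore assume
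\[
\alpha^*\in\{-m-2,\;-m-1,\;H-5q-1\}.
\]
Likewise, $\beta^*$ is congruent to $m+1$, $m+2$, or $H+\omega+5q+1$. Since $\beta^*>\alpha^*$, either $\beta^*\in\{m+1,m+2\}$ or $\beta^*\ge H+\omega+5q+1$.

The first option is impossible. Indeed, $H-5q-1>m+2$, so it would imply $[\alpha^*,\beta^*]\subseteq[-m-2,m+2]$, and no edge of $G_0$ at $z$ is available in this interval. Hence $\beta^*-\alpha^*\ge10q+2$, which gives $\beta-\alpha\ge j+j'+10q$.
\end{claimproof}

We now prove that $D$ is realizable if $\phi$ is satisfiable, and that $\phi$ is satisfiable if some labeling has error less than $q$.

\subparagraph{$(\Rightarrow)$:}
Fix a satisfying assignment. Extend $\lambda_0$ to a labeling $\lambda$ of $G$ by giving a switch edge the label $-m$ if its variable is true, and $m$ otherwise.

Each positive clause has a switch with label $-m$. Its track and this switch form a path of span $R$ from the root to $z$. By Claim~\ref{cl:dist}(a), a path of smaller span would have to end in $(a_2,a_1,z)$ and have all waits equal to one. However, the wait at $a_1$ would be $\Delta-m+2$. Together with the mirrored argument, this shows that $\lambda$ realizes all special pairs.

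For the other pairs, we show that switch edges are never needed. Call the interval $[-2m,2m]$ and its shifts by multiples of $\Delta$ \emph{windows}. The legs have labels $\pm H$, $\pm(H-3)$, and $\pm(H-5q)$ at $z$, and all of these lie outside the windows. Call a path to $z$ \emph{direct} if it has the form $(a_j,\dots,a_0,z)$ with $j\ge0$, or the form $(a_1,z)$. Direct paths from $z$ are defined by mirroring.

A direct temporal path that starts at $a_j$ with $j\ge1$ and arrives at a time in $\{-2m,-m,m\}$ departs no later than $-m-j$. This is clear for $(a_1,z)$. Otherwise the edge $a_1a_0$ is used no later than $-m-1$, and we continue backwards along the track.

\begin{claim}\label{cl:prefix}
Let $Q$ be a temporal path in $(G,\lambda)$ from $u$ to $z$ that arrives at a time in $\{-2m,-m,m\}$. If $Q$ is not direct, then $(G_0,\lambda_0)$ has a temporal walk from $u$ to $z$ that departs no earlier than $Q$ and arrives before time $-2m$.
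\end{claim}
\begin{claimproof}
The last edge of $Q$ is $a_0z$ or $a_1z$ for some track, so $Q$ has a direct suffix. Let $Q'$ be the longest one, and let $a_j$ be its first vertex. Suppose that $Q$ enters $a_j$ by the edge $e$ at time $t$. Then $t<-m-j$ if $j\ge1$, and $t<m$ if $j=0$.

We choose an out-leg $\Lambda$ at $a_j$ and a time $\tau$ at which its first edge is available. For $j\ge1$, we take the main out-leg and let $\tau$ be $-H-\omega-j-5q$ at a site, $-H-\omega-j-q$ at a root, and $-H-\omega-j$ otherwise. Note that $\tau>-m-j-\Delta$. For $j=0$, we take the extra out-leg and $\tau=-H+2$. In all cases $t<\tau+\Delta$, and following $\Lambda$ from time $\tau$ reaches $z$ by time $-H+3<-2m$.

Suppose first that $e$ lies on $\Lambda$. Then $t\equiv\tau$, so $t\le\tau$. Since $Q$ visits $z$ only at its end, $u$ is an inner vertex of $\Lambda$. The part of the above traversal of $\Lambda$ that starts at $u$ departs after $\tau$, and is the desired walk.

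Now suppose that $e$ does not lie on $\Lambda$. It suffices to show $t<\tau$, because we can then follow $Q$ to $a_j$ and continue along $\Lambda$. By the maximality of $Q'$, one of the following cases applies.
\begin{itemize}
\item We have $j\ge1$, and $e$ is a rail edge, an edge to $y$, or an edge of another track at the root. Then $e$ has label $-m-j$, so $t\le-m-j-\Delta<\tau$.
\item We have $Q'=(a_1,z)$, and $e$ is a track edge. Then $e$ has label $-m-1$ or $-m-2$, and $t<-2m$. Hence $t\le-m-1-\Delta<\tau$.
\item We have $j=0$, and $e$ is $b_1b_0$ or lies on one of the three other legs. Then $e$ has label $m+1$, $H-1$, $H-2$, or $-H+1$. Since $t<m$, we get $t\le-H+1<\tau$.\qedhere
\end{itemize}
\end{claimproof}

Let $(u,w)$ be a pair that is not special, and let $P$ be a temporal path from $u$ to $w$ that uses a switch edge. We find a temporal walk from $u$ to $w$ in $(G_0,\lambda_0)$ whose span is at most that of $P$. This implies $d_\lambda(u,w)=D_{u,w}$.

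Suppose that $w=z$, and shift $P$ so that it arrives at time $\pm m$. If $P$ is not direct, then Claim~\ref{cl:prefix} applies. Otherwise $u=a_j$ with $0<j<R$, as the pair is not special. Then $P$ has span at least $j$, while the main out-leg of $u$ has span $j$. The case $u=z$ is mirrored.

From now on, $z$ is an inner vertex of $P$. We use two \emph{detours}, stated here for the window $[-2m,2m]$. Entering $z$ by a switch edge can be replaced by $(a_0,b_1,z)$ at times $m+1$ and $2m$, provided that the walk leaves $z$ after the window. Leaving $z$ by a switch edge can be replaced by $(z,a_1,a_0)$ at times $-2m$ and $-m-1$, provided that the walk enters $z$ before the window. Neither detour increases the span. If $P$ does not enter and leave $z$ within the same window, then the detours remove all its switch edges.

We may thus assume that $P$ enters $z$ at a time in $\{-2m,-m,m\}$ and leaves it at a time in $\{-m,m,2m\}$. If the part of $P$ before $z$ is not direct, then we replace it using Claim~\ref{cl:prefix}, and apply the second detour if needed. The part after $z$ is handled by mirroring. It remains to consider the case where both parts are direct. Then $u=a_j$ and $w=b_{j'}$, possibly on different tracks.

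Let $W$ be the walk formed by the main out-leg of $u$ and the main in-leg of $w$. Its span is
\[
j+j'+\omega+\varepsilon(u)+\varepsilon(w),
\]
where $\varepsilon$ equals $1$ at level $0$, $5q$ at a site, $q$ at a root, and $0$ elsewhere.

If $j=0$ and $P$ enters $z$ at time $m$, then $P$ leaves $z$ at time $2m$ and $w=b_1$. In this case $P$ has span $m\ge4$, and $W$ has span $2+\omega\le4$. The case where $j'=0$ and $P$ leaves $z$ at time $-m$ is mirrored.

In all other cases, $P$ departs no later than $-m-j$ and arrives no earlier than $m+j'$. Its span is then at least $j+j'+2m$. Unless both $u$ and $w$ are sites, we have $\omega+\varepsilon(u)+\varepsilon(w)\le2+6q\le2m$, and $W$ is the desired walk. If both are sites, then $P$ uses the switch of $u$ at time $-m$ and the switch of $w$ at time $m$. The two switches have different labels, so they belong to different variables. Claim~\ref{cl:sites} now provides the desired walk. Hence $\lambda$ realizes $D$.

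\subparagraph{$(\Leftarrow)$:}
Let $\lambda$ be any labeling of $G$ with error at most $q-1$. Call a vertex \emph{remote} if it is $y$ or lies on a track between the site and the root, both included. By~\eqref{eq:sizes} and Claim~\ref{cl:dist}(a), remote vertices have distance at least $16\Delta N$ from $x$ and from $z$.

\begin{claim}\label{cl:rigid}
If a path $P$ has at most four edges and contains a remote vertex, then its spans under $\lambda$ and $\lambda_0$ differ by at most $q-1$.
\end{claim}
\begin{claimproof}
The path $P$ lies in the tree $T$ and has span at most $3\Delta$ under every labeling. Any other path with the same ends visits $x$ or $z$, and so has more than $3\Delta+1$ edges. Thus $P$ is fastest under both $\lambda$ and $\lambda_0$. Its ends do not form a special pair, so the claim follows from the bound on the error.
\end{claimproof}

For each positive root $c$, fix a fastest path $P_c$ from $c$ to $z$ under $\lambda$. For each negative root $c'$, fix a fastest path $P_{c'}$ from $z$ to $c'$. The spans of these paths differ from $R$ by at most $q-1$.

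\begin{claim}\label{cl:follow}
For each positive root $c$, the path $P_c$ begins by following a track of $c$ to its site.
\end{claim}
\begin{claimproof}
By Claim~\ref{cl:dist}(a), $P_c$ has at least $R-1$ inner vertices. Its span is at most $R+q-1$, so each of its waits is at most $q+1$. By Claim~\ref{cl:rigid}, its wait at a remote vertex is at most $2q$ under $\lambda_0$.

The path does not start with the leg of $c$, which has $R+q+1$ edges. It does not start with the edge to $y$, because its wait at $y$ under $\lambda_0$ would be $\Delta$ or $2m$. Hence it starts along a track. Before the site, it could leave the track only through a main out-leg. Under $\lambda_0$, this turn has a wait of $H+m+1>2q$.
\end{claimproof}

Let $s(c)$ be the site given by Claim~\ref{cl:follow}. For a negative root $c'$, define $s(c')$ by the mirrored claim. We set a variable to true if and only if it is the variable of $s(c)$ for some positive root $c$. This satisfies all positive clauses.

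Suppose that the clause of a negative root $c'$ is not satisfied. Then there is a positive root $c$ such that $s=s(c)$ and $v=s(c')$ have indices $i$ and $-i$. Let $R+e$ and $R+e'$ be the spans of $P_c$ and $P_{c'}$. Let $\theta$ be the label under $\lambda$ of the first edge of $P_c$, and let $\theta'$ be that of the last edge of $P_{c'}$.

These two edges are the first and the last edge of the path $(a_{R-1},c,y,c',b_{R-1})$, which has span $2\Delta+2m$ under $\lambda_0$. Claim~\ref{cl:rigid} gives $\theta'-\theta\equiv2m+e''$ with $|e''|\le q-1$. Now $P_c$ reaches $z$ at a time congruent to $\theta+e$, and $P_{c'}$ leaves $z$ at a time congruent to $\theta'-e'$. We can therefore concatenate them with a wait of $2m+e''-e-e'\in[5q,11q]$. The resulting temporal walk has span $2R+2m+e''$.

Removing its first $\ell_i$ and its last $\ell_{-i}$ edges leaves a temporal walk from $s$ to $v$ of span at most $j_i+j_{-i}+2m+q-1$. By Claim~\ref{cl:sites}, this means $d_\lambda(s,v)\le D_{s,v}-q-1$, contradicting the bound on the error. Hence $\phi$ is satisfiable.
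\end{proof}

\section{Algorithms for \TGR}\label{sec:algos}

All our algorithms use the same dynamic program. They differ in which entries of $D$ are checked, and in what is guessed about the part of the graph that has not been processed yet. We present them for one label per edge. The proofs and the stated running times are unchanged if each edge may receive a nonempty set of at most $\ell$ labels, as in~\cite{EMW}. An edge then has at most $2^\Delta$ options instead of $\Delta$.

\subsection{Representative labelings}\label{sec:frame}

We first turn durations into ordinary distances. For a labeling $\lambda$, let $\Gamma(\lambda)$ be the digraph on the nodes $V\times\ZD$ with the following arcs of length one.
\begin{itemize}
\item For all $v$ and $t$, there is a \emph{waiting arc} from $(v,t)$ to $(v,t+1)$.
\item For each edge $uv$ with label $t$, there are arcs from $(u,t-1)$ to $(v,t)$ and from $(v,t-1)$ to $(u,t)$.
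\end{itemize}
Write $\hat v=\{v\}\times\ZD$ and $\hat Y=Y\times\ZD$. Then $d_\lambda(u,w)$ is the distance from the set $\hat u$ to the set $\hat w$ in $\Gamma(\lambda)$. Any node of $\hat v$ reaches any other node of $\hat v$ by at most $\Delta-1$ waiting arcs. This gives the following.

\begin{observation}\label{obs:sep}
If every path from $u$ to $w$ in $G$ meets $X\subseteq V$, then
\[
0\le d_\lambda(u,w)-\min_{x\in X}\bigl(d_\lambda(u,x)+d_\lambda(x,w)\bigr)\le\Delta-1 .
\]
\end{observation}

The next observation says that a known duration leaves few possibilities for the corresponding distances in $\Gamma(\lambda)$.

\begin{observation}\label{obs:count}
Given the value $d_\lambda(s,x)$, we can list at most $4^\Delta$ \emph{candidates} for the function $p\mapsto\dist(\hat s,p)$ on $\hat x$, and at most $2^{\Delta^2}$ candidates for the distances from the nodes of $\hat s$ to the nodes of $\hat x$. Symmetrically, given $d_\lambda(x,s)$, we can list at most $4^\Delta$ candidates for $p\mapsto\dist(p,\hat s)$ on $\hat x$.
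\end{observation}
\begin{proof}
Let $f(t)=\dist(\hat s,(x,t))$. The $\Delta$ integers $f(t)+1-f(t+1)$ are nonnegative and sum to $\Delta$, so there are at most $\binom{2\Delta-1}{\Delta}\le4^\Delta$ choices for them. Together with $\min f=d_\lambda(s,x)$, they determine $f$. Next, the distance from $(s,t)$ to $(x,t')$ is congruent to $t'-t$ and lies between $d_\lambda(s,x)$ and $d_\lambda(s,x)+2\Delta-2$. This leaves at most two values.
\end{proof}

Fix a set $\Pi\subseteq V\times V$ of pairs to be checked. A \emph{$\Pi$-solution} is a labeling $\lambda$ with $d_\lambda(u,w)=D_{u,w}$ for all $(u,w)\in\Pi$.

\begin{definition}[sufficient family]
A family $\mathcal R$ of labelings of an edge set $F$ is \emph{sufficient} if, in every $\Pi$-solution, the labels on $F$ can be replaced by some member of $\mathcal R$ so that the result is again a $\Pi$-solution.
\end{definition}

The family of all labelings of $F$ is sufficient. Given sufficient families for disjoint edge sets, their product is sufficient for the union, since we can replace one part after the other. A sufficient family for $E$ contains a $\Pi$-solution if one exists. Hence our only task is to keep sufficient families small.

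A \emph{piece} is a triple $(F,I,X)$ with $F\subseteq E$ and disjoint sets $I,X\subseteq V$, such that all edges of $F$ have both ends in $I\cup X$, and all edges with an end in $I$ belong to $F$. The vertices not in $I\cup X$ are \emph{outside}. Given a labeling $\lambda$ of $G$, we associate with each outside vertex $s$ the functions
\[
\sigma_s(p)=\dist_{\Gamma(\lambda)}(\hat s,p),\qquad \rho_s(p)=\dist_{\Gamma(\lambda)}(p,\hat s)\qquad(p\in\hat X).
\]

A \emph{context} $\kappa=(\delta,S,S')$ is a guess about the whole labeling as seen from the piece. It consists of a function $\delta\colon\hat X\times\hat X\to\mathbb N_0$ and two sets $S,S'$ of \emph{probes}. A probe is a pair $(a,f)$ of an outside vertex $a$ and a function $f\colon\hat X\to\mathbb N_0$.

For a labeling $\varphi$ of $F$, let $\Gamma(\varphi)$ be the digraph defined as above for the graph $(I\cup X,F)$. Let $\dist_{\varphi,\delta}$ be the distance in this digraph after adding an arc of length $\delta(p,p')$ from $p$ to $p'$ for all $p,p'\in\hat X$.

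\begin{definition}[fitting and trace]
The labeling $\varphi$ \emph{fits} $\kappa$ if the following hold.
\begin{itemize}
\item[(F1)] $\dist_{\Gamma(\varphi)}(p,p')\ge\delta(p,p')$ for all $p,p'\in\hat X$.
\item[(F2)] $\dist_{\varphi,\delta}(\hat u,\hat w)=D_{u,w}$ for all $(u,w)\in\Pi$ with $u,w\in I\cup X$.
\item[(F3)] $\min_{p\in\hat X}\bigl(f(p)+\dist_{\varphi,\delta}(p,\hat w)\bigr)=D_{a,w}$ for all $(a,f)\in S$ and $w\in I$ with $(a,w)\in\Pi$. Symmetrically, $\min_{p\in\hat X}\bigl(\dist_{\varphi,\delta}(\hat w,p)+f(p)\bigr)=D_{w,a}$ for all $(a,f)\in S'$ and $w\in I$ with $(w,a)\in\Pi$.
\end{itemize}
The \emph{trace} of $\varphi$ is the set of pairs $(p,p')$ for which equality holds in (F1).
\end{definition}

Suppose that $\delta$ gives the true distances in $\Gamma(\lambda)$ between the nodes of $\hat X$, and that $\varphi=\lambda|_F$. Every excursion of a path out of $\Gamma(\varphi)$ begins and ends in $\hat X$. Hence, for $u,u'\in I\cup X$, $w\in I$, and outside $s$,
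\begin{equation}\label{eq:true}
d_\lambda(u,u')=\dist_{\varphi,\delta}(\hat u,\hat u'),\qquad
d_\lambda(s,w)=\min_{p\in\hat X}\bigl(\sigma_s(p)+\dist_{\varphi,\delta}(p,\hat w)\bigr),
\end{equation}
and symmetrically for $d_\lambda(w,s)$. In particular, if $\lambda$ is a $\Pi$-solution, then $\varphi$ satisfies (F1) and (F2). It also satisfies (F3) for all probes $(a,\sigma_a)\in S$ and $(a,\rho_a)\in S'$.

\begin{definition}[describing context]
A context $\kappa$ \emph{describes} a $\Pi$-solution $\lambda$ if the following hold.
\begin{itemize}
\item[(D1)] The function $\delta$ gives the true distances in $\Gamma(\lambda)$, and $\lambda|_F$ fits $\kappa$.
\item[(D2)] For every outside vertex $s$ such that $(s,w)\in\Pi$ for some $w\in I$, there are probes $(a_i,f_i)\in S$ and integers $c_i$ with $\sigma_s=\min_i(f_i+c_i)$, and $(a_i,w)\in\Pi$ for all $i$ and all such $w$. The symmetric condition holds for $\rho_s$ and $S'$.
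\end{itemize}
\end{definition}

\begin{lemma}[exchange]\label{lem:exchange}
Let $\kappa$ describe the $\Pi$-solution $\lambda$. Let $\varphi$ fit $\kappa$ and have the same trace as $\lambda|_F$. Then the labeling $\lambda'$ obtained from $\lambda$ by using $\varphi$ on $F$ is a $\Pi$-solution.
\end{lemma}
\begin{proof}
We first show that $\Gamma(\lambda)$ and $\Gamma(\lambda')$ have the same distances between nodes not in $\hat I$. A shortest path in $\Gamma(\lambda)$ between two such nodes consists of maximal subpaths in $\Gamma(\lambda|_F)$, which have both ends in $\hat X$, and of arcs that also belong to $\Gamma(\lambda')$. Each of these subpaths is a shortest path, so its ends form a pair in the trace. It can thus be replaced by a path of the same length in $\Gamma(\varphi)$.

Conversely, decompose a path of $\Gamma(\lambda')$ in the same way. By (F1), a subpath in $\Gamma(\varphi)$ from $p$ to $p'$ has length at least $\delta(p,p')$. It can thus be replaced by a path of $\Gamma(\lambda)$ that is no longer.

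It follows that $\lambda'$ realizes all pairs of $\Pi$ with no end in $I$. It also follows that $\lambda'$ has the same functions $\delta$, $\sigma_s$, and $\rho_s$ as $\lambda$, so~\eqref{eq:true} applies to both labelings. By (F2), $\lambda'$ realizes all pairs of $\Pi$ within $I\cup X$.

Finally, let $(s,w)\in\Pi$ with $s$ outside and $w\in I$. Substituting (D2) into~\eqref{eq:true} and using (F3) gives
\[
d_{\lambda'}(s,w)=\min_i\,(c_i+D_{a_i,w}).
\]
The same calculation applies to $\lambda$, so $d_{\lambda'}(s,w)=d_\lambda(s,w)=D_{s,w}$. Pairs $(w,s)$ are symmetric.
\end{proof}

\begin{lemma}[pruning]\label{lem:prune}
Let $\mathcal K$ be a list of contexts for a piece $(F,I,X)$ such that every $\Pi$-solution is described by one of them. Given a sufficient family $\mathcal R$ for $F$, we can compute a sufficient subfamily of size at most $|\mathcal K|\cdot2^{\Delta^2|X|^2}$, in time polynomial in $n$, $\Delta$, and the sizes of $\mathcal R$ and $\mathcal K$.
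\end{lemma}
\begin{proof}
For each $\kappa\in\mathcal K$ and each trace, keep one member of $\mathcal R$ that fits $\kappa$ with this trace, if there is one. This only requires shortest path computations.

To see that the result is sufficient, take a $\Pi$-solution. Since $\mathcal R$ is sufficient, we can relabel $F$ to obtain a $\Pi$-solution $\lambda$ with $\lambda|_F\in\mathcal R$. Some $\kappa\in\mathcal K$ describes $\lambda$. We kept a labeling that fits $\kappa$ and has the trace of $\lambda|_F$, and Lemma~\ref{lem:exchange} applies to it.
\end{proof}

\subsection{Polynomial-time algorithm for treewidth two}\label{sec:tw2}

Here we check all pairs, that is, $\Pi=V\times V$. The following lemma is the only place where the size of the separator is restricted.

\begin{lemma}\label{lem:two}
Let $(F,I,X)$ be a piece with $|X|\le2$, and let $\lambda$ realize $D$. There is a set $A$ of at most $2\cdot16^\Delta$ outside vertices such that, for every outside vertex $s$, there are $a,a'\in A$ and integers $c,c'$ with $\sigma_s=\min(\sigma_a+c,\sigma_{a'}+c')$. The same holds for the functions $\rho_s$.
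\end{lemma}
\begin{proof}
Write $X=\{x,x'\}$, possibly with $x=x'$. (If $X$ is empty, there is nothing to prove.) The \emph{shape} of an outside vertex $s$ is the pair of functions $\sigma_s(x,\cdot)-D_{s,x}$ and $\sigma_s(x',\cdot)-D_{s,x'}$. By the proof of Observation~\ref{obs:count}, there are at most $16^\Delta$ shapes. The \emph{offset} of $s$ is $\eta_s=D_{s,x'}-D_{s,x}$.

For each shape that occurs, put into $A$ one vertex of largest offset and one of smallest offset. Given $s$, let $a$ and $a'$ be these two vertices for its shape, in this order. Then
\[
\sigma_s=\min\bigl(\sigma_a+D_{s,x}-D_{a,x},\ \ \sigma_{a'}+D_{s,x'}-D_{a',x'}\bigr).
\]
Indeed, on $\hat x$ the first term equals $\sigma_s$, and the second exceeds it by $\eta_s-\eta_{a'}\ge0$. On $\hat x'$ the second term equals $\sigma_s$, and the first exceeds it by $\eta_a-\eta_s\ge0$. The proof for $\rho_s$ is symmetric.
\end{proof}

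\begin{theorem}\label{thm:tw2}
\TGR\ can be solved in $n^{2^{O(\Delta)}}$ time if the underlying graph has treewidth at most $2$.
\end{theorem}
\begin{proof}
Graphs of treewidth at most $2$ have branchwidth at most $2$~\cite{RS}, and a corresponding decomposition can be found in polynomial time~\cite{BT}. That is, we obtain a rooted binary tree whose leaves are the edges of $G$, with the following property. If $F$ is the set of edges below a node, then the set $X$ of vertices incident with both $F$ and $E\setminus F$ has size at most $2$. Letting $I$ consist of the other ends of edges in $F$ gives a piece $(F,I,X)$.

For this piece, let $\mathcal K$ contain all contexts in which each of $S$ and $S'$ has at most $2\cdot16^\Delta$ probes, and in which $\delta$ and the functions of the probes are candidates for the values prescribed by $D$ (Observation~\ref{obs:count}). Then
\[
|\mathcal K|\le2^{4\Delta^2}\,(16^\Delta n+1)^{4\cdot16^\Delta}=n^{2^{O(\Delta)}} .
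\]
Every realization is described by a member of $\mathcal K$. To see this, take its true distances as $\delta$, take $S=\{(a,\sigma_a):a\in A\}$ for the set $A$ from Lemma~\ref{lem:two}, and choose $S'$ symmetrically.

We process the tree from the leaves to the root. At a leaf, we take all labelings of the edge. At an inner node, we form the product of the families of the two children and apply Lemma~\ref{lem:prune}. All families are sufficient and have size $n^{2^{O(\Delta)}}$. At the root, we test whether some member realizes $D$.
\end{proof}

\subsection{FPT-approximation for treewidth and period}\label{sec:apx}

For larger treewidth, Theorem~\ref{thm:hard} prevents us from checking all pairs. We check a sparse set of pairs exactly, and choose it so that every other duration is determined up to a few periods.

\begin{theorem}\label{thm:apx}
Let the underlying graph of $D$ have treewidth $k$. There is an algorithm that either correctly reports that $D$ is not realizable, or outputs a labeling of error at most $3(\Delta-1)$. It runs in $2^{O(k^4\Delta^2)}n^{O(1)}$ time. The error can be reduced to $\Delta-1$ in $2^{O(k^2\Delta^2)}n^{O(k^2\Delta)}$ time.
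\end{theorem}
\begin{proof}
A tree decomposition of width $O(k)$ can be computed in $2^{O(k)}n$ time~\cite{Kor}. By a theorem of Bodlaender and Hagerup~\cite{BH}, it can be converted in polynomial time into a rooted binary tree decomposition of width $O(k)$ and depth $O(\log n)$.

\subparagraph{Pieces.}
For a node $t$ with bag $B_t$, let $I_t$ be the set of vertices that occur in a bag below $t$ but not in $B_t$. Let $F_t$ be the set of edges with an end in $I_t$. Then $(F_t,I_t,B_t)$ is a piece, and $F_t$ is empty if $t$ is a leaf. The set $F_t$ is the disjoint union of the sets $F_{t'}$ of the children $t'$ of $t$, and of $O(k^2)$ edges inside the bags of these children. At the root, $E$ consists of $F_t$ and the $O(k^2)$ edges inside the root bag.

\subparagraph{Checked pairs.}
Fix an integer $L\ge1$. A node $t$ \emph{sees} a node $t'$ if $t'$ is an ancestor of $t$, possibly $t$ itself, and either $t'$ is at most $L$ levels above $t$ or the depth of $t'$ is a multiple of $L$. Let $\Pi$ contain $(u,w)$ and $(w,u)$ whenever $u\in B_t$, $w\in B_{t'}$, and $t$ sees $t'$. Let $A_t$ be the union of the bags of the nodes seen by $t$, with $B_t$ removed. It consists of $O(k(L+\log n/L))$ outside vertices.

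We claim that an outside vertex $s$ that forms a pair of $\Pi$ with some $w\in I_t$ lies in $A_t$. Let the pair arise from $w\in B_{t_1}$ and $s\in B_{t_2}$, where one of the two nodes sees the other. The node $t_1$ lies below $t$, while $t_2$ is not in the subtree of $t$. Hence $t_2$ is an ancestor of $t$ and is seen by $t_1$. It is then also seen by $t$, as claimed.

\subparagraph{Finding a $\Pi$-solution.}
By this claim, a $\Pi$-solution is described at $t$ by the context formed by its true distances $\delta$ and the sets
\[
S=\{(a,\sigma_a):a\in A_t\},\qquad S'=\{(a,\rho_a):a\in A_t\}.
\]
All pairs between $B_t$ and $B_t\cup A_t$ belong to $\Pi$. Observation~\ref{obs:count} therefore gives a list of
\begin{equation}\label{eq:contexts}
2^{O(k^2\Delta^2)}\cdot 2^{O(k^2\Delta(L+\log n/L))}
\end{equation}
contexts that contains all of these.

We work from the leaves to the root. At each node we form the product of the families of the children and of all labelings of the $O(k^2)$ additional edges, and apply Lemma~\ref{lem:prune}. Finally, we add the edges inside the root bag and test every member of the resulting family. This finds a $\Pi$-solution if one exists, in time polynomial in $n$ and~\eqref{eq:contexts}.

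For $L=1$ this is the second running time in the theorem. For $L=\lceil\sqrt{\log n}\,\rceil$ it is the first one, because $2k^2\Delta\sqrt{\log n}\le k^4\Delta^2+\log n$.

\subparagraph{Bounding the error.}
Let $u\in B_{t_u}$ and $w\in B_{t_w}$, and let $t$ be the lowest common ancestor of $t_u$ and $t_w$. Let $t'$ be the first node on the path from $t$ to $t_u$ whose depth is a multiple of $L$, and let $t'=t_u$ if there is no such node. Define $t''$ in the same way for $t_w$. Then $t_u$ sees $t'$, $t_w$ sees $t''$, and both $t'$ and $t''$ see $t$. Put
\[
M=\min\bigl\{D_{u,v'}+D_{v',v}+D_{v,v''}+D_{v'',w}\ :\ v'\in B_{t'},\ v\in B_t,\ v''\in B_{t''}\bigr\}.
\]
All pairs in this expression belong to $\Pi$. The bag $B_t$ meets every path from $u$ to $w$. Similarly, $B_{t'}$ meets every path from $u$ to $B_t$, and $B_{t''}$ meets every path from $B_t$ to $w$. Three applications of Observation~\ref{obs:sep} show that every $\Pi$-solution $\lambda$ satisfies
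\[
M\le d_\lambda(u,w)\le M+3(\Delta-1).
\]
If $D$ is realizable, then a realization is a $\Pi$-solution, so $D_{u,w}$ lies in the same interval. In this case a $\Pi$-solution exists, and every $\Pi$-solution has error at most $3(\Delta-1)$. For $L=1$, both $t_u$ and $t_w$ see $t$. One application of Observation~\ref{obs:sep} then suffices, and the error is at most $\Delta-1$.

The algorithm outputs the $\Pi$-solution it has found if that labeling meets the error bound. In all other cases it reports that $D$ is not realizable.
\end{proof}

Theorems~\ref{thm:hard}, \ref{thm:tw2}, and~\ref{thm:apx} prove Corollary~\ref{cor:main}, since a graph of feedback vertex number $k$ has treewidth at most $k+1$.

\subsection{FPT-algorithm for treedepth and period}\label{sec:td}

The reduction in Section~\ref{sec:hard} uses very long paths. We show that this cannot be avoided.

\begin{theorem}\label{thm:td}
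\TGR\ is in FPT when parameterized by the treewidth plus the diameter of the underlying graph plus $\Delta$. In particular, it is in FPT when parameterized by the treedepth plus $\Delta$.
\end{theorem}
\begin{proof}
We use the pieces and the dynamic program from the proof of Theorem~\ref{thm:apx}, but with $\Pi=V\times V$ and different contexts. The largest entry $\mu$ of $D$ is at most $\Delta$ times the diameter. Consider a piece $(F,I,X)$. In a realization, each function $\sigma_s$ takes values in $[0,\mu+\Delta-1]$. Hence there are at most $J=(\mu+\Delta)^{\Delta|X|}$ possibilities for it.

Call two outside vertices equivalent if their rows of $D$ agree on $I$. By~\eqref{eq:true}, vertices with the same function $\sigma_s$ are equivalent. We can thus reject if there are more than $J$ equivalence classes. Otherwise we fix one vertex in each class, and let $a(s)$ be the fixed vertex in the class of $s$.

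For a realization, put $S=\{(a(s),\sigma_s):s\text{ outside}\}$, and define $S'$ symmetrically using columns. Condition (F3) holds because $s$ and $a(s)$ are equivalent, and (D2) is immediate. There are at most $2^{J^2}$ possibilities for each of $S$ and $S'$, and at most $2^{\Delta^2|X|^2}$ candidates for $\delta$. The number of contexts is therefore bounded by a function of the parameter, and Lemma~\ref{lem:prune} gives the algorithm.

Finally, a connected graph of treedepth $h$ has treewidth less than $h$ and diameter less than~$2^h$.
\end{proof}

\section{Conclusion}\label{sec:concl}

For every fixed period of at least $30$, exact realization becomes NP-hard precisely at treewidth three and at feedback vertex number two. The hardness concerns only the last few periods of each travel time: treewidth plus $\Delta$ gives fixed-parameter tractability once an additive error of $3(\Delta-1)$ is allowed, and an error of order $\Delta$ is necessary unless $\mathrm P=\mathrm{NP}$.

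\subparagraph{Further parameterizations.}
Our reduction does not cover the periods $2\le\Delta\le29$. We have not optimized this range, but very small periods seem to require different gadgets. The constructed graphs are not planar, and we leave open the case of planar graphs of bounded treewidth with a fixed period. We also do not know whether the problem is in FPT with respect to $\Delta$ on graphs of treewidth two.

\subparagraph{Further problem variants.}
The best error achievable in polynomial time on graphs of bounded treewidth lies between $\lfloor\Delta/30\rfloor$ and $\Delta-1$, and the right constant remains to be found. It would also be interesting to know whether an error that depends only on $\Delta$ can be guaranteed on all planar graphs.

\begin{thebibliography}{99}\small

\bibitem{BH} H.~L. Bodlaender and T.~Hagerup. Parallel algorithms with optimal speedup for bounded treewidth. \emph{SIAM Journal on Computing}, 27(6):1725--1746, 1998.

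\bibitem{BT} H.~L. Bodlaender and D.~M. Thilikos. Constructive linear time algorithms for branchwidth. In \emph{Proc.\ ICALP}, 1997.

\bibitem{CMV} J.~Cauvi, N.~Morawietz, and L.~Viennot. Foremost, fastest, shortest: Temporal graph realization under various path metrics. In \emph{Proc.\ STACS}, LIPIcs 364, Article 24, 2026. arXiv:2510.01702.

\bibitem{Cyg} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DS} M.~Develin and B.~Sturmfels. Tropical convexity. \emph{Documenta Mathematica}, 9:1--27, 2004.

\bibitem{EMW} T.~Erlebach, N.~Morawietz, and P.~Wolf. Parameterized algorithms for multi-label periodic temporal graph realization. In \emph{Proc.\ SAND}, LIPIcs 292, Article 12, 2024.

\bibitem{Gold} E.~M. Gold. Complexity of automaton identification from given data. \emph{Information and Control}, 37(3):302--320, 1978.

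\bibitem{HY} S.~L. Hakimi and S.~S. Yau. Distance matrix of a graph and its realizability. \emph{Quarterly of Applied Mathematics}, 22(4):305--317, 1965.

\bibitem{KKK} D.~Kempe, J.~Kleinberg, and A.~Kumar. Connectivity and inference problems for temporal networks. \emph{Journal of Computer and System Sciences}, 64(4):820--842, 2002.

\bibitem{KMMS} N.~Klobas, G.~B. Mertzios, H.~Molter, and P.~G. Spirakis. Temporal graph realization from fastest paths. \emph{Theoretical Computer Science}, 1056:115508, 2025. arXiv:2302.08860.

\bibitem{Kor} T.~Korhonen. A single-exponential time 2-approximation algorithm for treewidth. In \emph{Proc.\ FOCS}, 2021.

\bibitem{LMST} H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than. Tree-like shortcuttings of trees. arXiv:2510.14918, 2025.

\bibitem{LP} S.~Li and M.~Pilipczuk. Hardness of metric dimension in graphs of constant treewidth. arXiv:2102.09791, 2021.

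\bibitem{TTR} G.~B. Mertzios, H.~Molter, N.~Morawietz, and P.~G. Spirakis. Realizing temporal transportation trees. In \emph{Proc.\ WG}, 2025. arXiv:2403.18513.

\bibitem{Stretch} G.~B. Mertzios, H.~Molter, N.~Morawietz, and P.~G. Spirakis. Temporal graph realization with bounded stretch. In \emph{Proc.\ MFCS}, LIPIcs 345, Article 75, 2025. arXiv:2504.14258.

\bibitem{MMR} J.~Meusel, M.~M\"uller-Hannemann, and K.~Reinhardt. Directed temporal tree realization for periodic public transport: Easy and hard cases. arXiv:2504.07920, 2025.

\bibitem{Mon} B.~Monien. How to find long paths efficiently. \emph{Annals of Discrete Mathematics}, 25:239--254, 1985.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. X. Obstructions to tree-decomposition. \emph{Journal of Combinatorial Theory, Series B}, 52(2):153--190, 1991.

\bibitem{Tale} P.~Tale. Geodetic set on graphs of constant pathwidth and feedback vertex set number. arXiv:2504.17862, 2025.

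\end{thebibliography}
\end{document}
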